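\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\lcp}{\mathsf{lcp}}

\title{Tight pointer-machine bounds for text indexing with mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much space is needed to index a text of length $n$ so that the substrings within Hamming or edit distance $k$ from a pattern of length $m$ can be reported in $\Oh(m+t+\occ)$ time. Cohen-Addad, Feuilloley, and Starikovskaya showed that in the pointer machine model, for even $k$ between $\Theta(\sqrt{\log n})$ and $o(\log n)$, a time bound of about $t=(\frac{\log n}{k})^k$ forces $\Omega(c^kn)$ space for some constant $c>1$.

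We determine the base of this exponential. With $L=\log_t n$, the optimal space for $k$ mismatches in this model is $n\cdot\Theta(L/\min\{k,\log L\})^k$, for all $k\ge1$ and all $t$ between $(\log n)^{\Oh(k)}$ and $\sqrt n$. For $k\ge\sqrt{\log n}$ the lower bound already holds for binary dictionaries, where it replaces $c^k$ by $(\frac{\log n}{k})^{(1-o(1))k}$. We also show that $2^{\Omega(k)}n$ space remains necessary for $t=n^{1-\delta}$, for $k$ from $\Theta(\sqrt{\log n})$ up to a power of $n$.

For constant $k$ we determine the other end of the trade-off as well: with space $ns$, where $s$ is at least polylogarithmic, the optimal $t$ is $\Theta(\log n\,(\log_s n)^{k-1})$. All our lower bounds also hold for the edit distance.
\end{abstract}

\section{Introduction}
An approximate text index stores a long string, the text, and on receiving a pattern lists the places where the pattern occurs with at most $k$ errors. The errors are either \emph{mismatches} (Hamming distance) or \emph{differences} (edit distance). The reference solution is the $k$-errata tree of Cole, Gottlieb, and Lewenstein~\cite{CGL}. For constant $k$ it takes $\Oh(n\log^kn)$ space and answers a query of length $m$ in $\Oh(m+\log^kn\log\log n+\occ)$ time, where $\occ$ is the size of the output.

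According to a conjecture of Navarro (see~\cite{CFS}), every index must pay a price exponential in $k$, in space or in time. Cohen-Addad, Feuilloley, and Starikovskaya~\cite{CFS} confirmed this in the pointer machine model for a range of values of $k$. Their space bound $\Omega(c^kn)$ is, however, far below the size of the errata tree, and as Kociumaka and Radoszewski~\cite{KR} point out, it says nothing about constant $k$.

\paragraph*{Our results.}
We close this gap in the pointer machine model, with matching lower and upper bounds on the space. For constant $k$ we also give matching bounds on the query time. It follows that neither bound of the errata tree can be improved in this model by more than a factor $\Oh((\log\log n)^k)$, as long as the other stays within a polylogarithmic factor. Finally, we prove the pointer-machine version of Navarro's conjecture on binary texts for all $k\le n^{1/8}$. See Table~\ref{tab} for a summary and Section~\ref{sec:results} for the details.

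\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|l|}
\hline
Alphabet & Errors & Given & Bound & \\
\hline\hline
binary & even, $\frac{8}{\sqrt3}\sqrt{\log n}\le k=o(\log n)$ & $t=h^k$ & space $\Omega(c^kn)$ & \cite{CFS}\\
\hline
binary & $\sqrt{\log n}\le k=o(\log n)$ & $t=h^k$ & space $n\cdot\Omega(h/\log^2h)^k$ & Thm.~\ref{th:binary}\\
binary & $C_\delta\sqrt{\log n}\le k\le n^{\delta/4}$ & $t=n^{1-\delta}$ & space $n\cdot2^{\Omega(k)}$ & Thm.~\ref{th:poly}\\
general & $k\ge1$ & $(\log n)^{Ck}\le t\le\sqrt n$ & space $n\cdot\Theta\big(\frac{L}{\min\{k,\log L\}}\big)^k$ & Thms.~\ref{th:space}, \ref{th:upper}\\
general & $k=\Oh(1)$ & space $ns$ & $t=\Theta(\log n\,(\log_sn)^{k-1})$ & Thm.~\ref{th:time}\\
\hline
\end{tabular}
\caption{Pointer-machine bounds for query time $\Oh(m+t+\occ)$. Here $h=(\log n)/k$ and $L=\log_tn$. The new lower bounds hold for mismatches and differences, the upper bounds for mismatches.}
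\label{tab}
\end{table}

\subsection{Related work and background.}

\subsubsection{Dictionary look-ups.}
\begin{problem}\textbf{Dictionary look-up with $k$ mismatches (differences)}\\
Store a set of strings of length $m$ so as to report, for a query string $Q$ of length $m$, all members of the set at Hamming (edit) distance at most $k$ from $Q$.
\end{problem}

The main theorem of~\cite{CFS} concerns binary dictionaries of total length $n$. It states that for even $\frac{8}{\sqrt3}\sqrt{\log n}\le k=o(\log n)$, query time $\Oh(m+(\frac{\log n}{k})^k+\occ)$ requires $\Omega(c^{k/16}n)$ space, where $c>2$ is a constant.

The other closest work is that of Afshani and Nielsen~\cite{AN} on patterns with $k$ wildcards. Over a large alphabet and for $k\le\log_tn$, they show that query time $\Oh(m+t+\occ)$ requires $\frac nk\cdot\Omega(\frac1k\log_tn)^{k-1}$ space. Replacing each wildcard with a new letter transfers this bound to mismatches. They also prove an $n^{1+\Omega(1/\log k)}$ bound for $3\sqrt{\log n}\le k=o(\log n/\log\log n)$ and $t=2^{k/2}$, a time bound smaller than those considered here.

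\subsubsection{Text indexing.}
\begin{problem}\textbf{Text indexing with $k$ mismatches (differences)}\\
Store a text of length $n$ so as to report, for a pattern $Q$ of any length $m$, the starting positions of all substrings at Hamming (edit) distance at most $k$ from $Q$.
\end{problem}

In~\cite{CFS} the dictionary bound is carried over to text indexing with mismatches, but not to text indexing with differences. As for upper bounds, let $k$ be constant. Tsur~\cite{Tsur} lowered the factor $\log^kn$ in the query time of the errata tree to $(\log_\alpha n)^k$, at the cost of a factor $\alpha^{\Oh(k)}$ in space. Bille et al.~\cite{BGVV} gave a trade-off in the opposite direction for wildcards. Chan et al.~\cite{CLSTW} obtained linear space over constant alphabets, with the factor $\log^{k(k+1)}n$ in the query time.

Two recent results use the word RAM. Kociumaka and Radoszewski~\cite{KR} reduced the space of the errata tree to $\Oh(n\log^{k-1}n)$ without slowing down the queries. Bibbens, Borevitz, and McCauley~\cite{BBM} reached linear space with query time roughly $m+\log^{4k}n+\occ\cdot\log^{2k}n$. Theorem~\ref{th:space} shows that the bounds of~\cite{KR} cannot be achieved on a pointer machine.

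\subsection{Our results and techniques.}\label{sec:results}
We use Chazelle's version of the pointer machine~\cite{Cha90}, as do~\cite{AN,CFS}. A data structure is a rooted directed graph of out-degree at most two. Each node holds at most one text position or dictionary string, and the \emph{space} is the number of nodes. A query starts at the root and follows edges out of nodes it has already explored, until it has seen every element of the output. Its \emph{time} is the number of explored nodes. All other information and computation is free.

A data structure has \emph{overhead} $t$ if its query time is $\Oh(m+t+\occ)$. Bounds stated for $n$ are required of all inputs of size at most $n$, and $n$ is assumed large. Constants hidden in lower bounds may depend on the constant in the query time. Logarithms are binary, and throughout
\[
h=\frac{\log n}{k},\qquad L=\log_tn .
\]

\paragraph*{Hard instances for both distances.}
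As in~\cite{AN}, our hard queries for the space bounds come from patterns with wildcards. In Section~\ref{sec:transform} we encode them so that the wildcards use up all $k$ errors, whichever distance is considered. One of the encodings is binary and uses unary blocks, as do the instances of~\cite{CFS}.

\paragraph*{Lower bounds on space.}
In Section~\ref{sec:space} we show that a random text is hard. A parameter $j$ balances the size of the alphabet against the distance between the windows of the text. Choosing $j\approx k/\log L$ gives Theorem~\ref{th:space}. Compared with the bound inherited from~\cite{AN}, this raises the exponent from $k-1$ to $k$, improves the base from $L/k$ to $L/\min\{k,\log L\}$, and removes the condition $k\le L$. Taking $j$ large also keeps the alphabet small enough to be encoded in binary (Theorems~\ref{th:binary} and~\ref{th:poly}).

\paragraph*{A matching upper bound.}
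Section~\ref{sec:upper} shows that the base $L/\min\{k,\log L\}$ is the right one. As in the errata tree, we merge the subtrees that hang off a heavy path, but only those whose weight drops sharply. The others are enumerated by the query, and the threshold between the two kinds changes as the query proceeds. Merging creates duplicate answers, which we filter out in linear space.

\paragraph*{Query time.}
Section~\ref{sec:time} determines the optimal overhead for a given space when $k$ is constant.

\paragraph*{What remains open.}
Our upper bounds are proved in the model above, and we make no claim about their running time on a RAM. They concern mismatches only. We do not determine the exact trade-off for binary strings with $k<\sqrt{\log n}$, nor for growing $k$ with $t$ below $(\log n)^{Ck}$. Navarro's conjecture for the word RAM is not settled here.

\section{Wildcard transform}\label{sec:transform}
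A \emph{word} is a string over $[\sigma]=\{1,\dots,\sigma\}$. A \emph{template} is a string $P$ over $[\sigma]\cup\{*\}$ with exactly $k$ wildcards $*$. A \emph{window} of a word $W$ is a substring of length $|P|$, and it \emph{matches} $P$ if the two agree outside the wildcards. We define two encodings, applied letter by letter:
\[
\varphi(c)=\langle\,c\,\rangle,\quad\varphi(*)=\langle\,*\,\rangle,\qquad\qquad
\psi(c)=110^{c}10^{\sigma+1-c},\quad\psi(*)=110^{\sigma+2}.
\]
Here $\langle$ and $\rangle$ are new symbols. The first encoding multiplies lengths by $3$. The second is binary and multiplies them by $\sigma+4$.

\begin{lemma}\label{lem:transform}
Let $\chi\in\{\varphi,\psi\}$. A substring of $\chi(W)$ is within Hamming distance $k$ from $\chi(P)$ if and only if it is the image of a window that matches $P$. The same holds for the edit distance.
\end{lemma}
\begin{proof}
The image of a matching window has exactly $k$ mismatches with $\chi(P)$. Conversely, consider a substring within edit distance $k$. An optimal alignment cuts it into $|P|$ parts whose edit distances to the strings $\chi(P[i])$ sum to at most $k$. As $\chi(*)$ does not occur in $\chi(W)$, each wildcard costs exactly one and every other part costs zero.

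It remains to see that every part is a \emph{block}, that is, the image of a single position of $W$. The markers $\langle$ and $11$ occur only at the starts of blocks, which settles the parts of cost zero. For $\varphi(*)$, the edit must remove $*$. It is a substitution because $\langle\,\rangle$ does not occur. For $\psi(*)$, runs of zeros in $\psi(W)$ have length at most $\sigma$, so the edit must put a $1$ into the run $0^{\sigma+2}$. The part therefore begins with $11$, contains three ones, and has length $\sigma+4$ or $\sigma+5$. In the latter case it would contain a fourth one from the next block. Hence it is a block.
\end{proof}

\section{Lower bounds on space}\label{sec:space}

\subsection{Theorems and proof outline.}
All lower bounds in this section hold for mismatches and for differences.

\begin{theorem}\label{th:space}
Let $1\le k\le\frac12\log n$ and $h^k\le t\le\sqrt n$. Any data structure with overhead $t$ for texts of length $n$, or for dictionaries of $n$ strings, over an alphabet of size at most $n$, uses space
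\[
\Omega\Big(n\Big(\frac{L}{60\min\{k,\log L\}}\Big)^k\Big).
\]
\end{theorem}

\begin{theorem}\label{th:binary}
Let $60\le j\le k\le\frac12\log n$ and $h^k\le t\le n^{1/30}$. Any data structure with overhead $t$ for binary texts of length $n$, or for binary dictionaries of total length $n$, uses space
\begin{equation}\label{eq:binary}
\Omega\Big(\frac{n}{t^{30/j}\log n}\Big(\frac{jL}{30k}\Big)^{k-j+1}\Big).
\end{equation}
In particular, if $k\ge\sqrt{\log n}$, it uses space $\Omega(n(cL/\log L)^k)$ for an absolute constant $c>0$.
\end{theorem}

In the setting of~\cite{CFS} we have $t=h^k$ and $h\to\infty$. Then $L=h/\log h$, and the bound is $\Omega(n(ch/\log^2h)^k)$.

We first give a general lemma: a data structure must be large if queries have many answers but a fixed tuple of elements is rarely reported together. We then apply it to a random word and a random template, and finally choose the parameters.

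\subsection{Stabbing lower bound.}
The following is an averaged form of the arguments of Chazelle~\cite{Cha90} and Afshani~\cite{Afs}.

\begin{lemma}\label{lem:stab}
Consider a data structure of size $S$ and a random query $Q$ that takes time $\tau$. Let $A$ be a subset of its output, determined by $Q$, such that any $\beta$ distinct elements all lie in $A$ with probability at most $\pi$. Then for every integer $b\ge1$,
\begin{equation}\label{eq:stab}
8^{b+1}\pi S\ \ge\ \frac{\E|A|}{\beta}-1-\frac{2\,\E\tau}{b}.
\end{equation}
In particular, if $\E|A|\ge a\ge4\beta$ and $\E\tau=\Oh(a)$, then $S\ge2^{-\Oh(\beta)}a/\pi$.
\end{lemma}
\begin{proof}
Call a set of $\beta$ elements \emph{close} if it is stored in a directed subtree of the graph with at most $b$ edges. Such a set is specified by the top node of the subtree, two bits per node that give its shape in preorder, and one bit per node that selects the elements. Hence there are at most $8^{b+1}S$ close sets, and the expected number of them contained in $A$ is at most $8^{b+1}\pi S$.

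Now fix $Q$, take a spanning tree of the explored nodes directed away from the root, and mark one node for each element of $A$. Order the marked nodes by their first visit in an Euler tour, and form $\lfloor|A|/\beta\rfloor$ disjoint groups of $\beta$ consecutive nodes. The groups span disjoint portions of the tour, which has length at most $2\tau$. So all but at most $2\tau/b$ groups span at most $b$ steps, and these are close sets. Taking expectations gives~\eqref{eq:stab}. For the last statement, choose $b=\Oh(\beta)$ so that $2\,\E\tau/b\le a/(2\beta)$.
\end{proof}

\subsection{Definition of the text and of the queries.}
\begin{fact}\label{fact:overlap}
In a uniformly random word, two windows with different starting positions agree on a prescribed set of $p$ positions with probability $\sigma^{-p}$, even if they overlap.
\end{fact}
Indeed, when the word is revealed from left to right, each of the $p$ equalities involves a new letter.

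\begin{lemma}\label{lem:core}
Let $1\le j\le k$, $\ell\ge1$, $d=k+\ell$, and $\mu=N\sigma^{-\ell}\ge16$. Assume that
\begin{equation}\label{eq:cond}
\sigma^j\ge2\mu\binom{d}{k-j}.
\end{equation}
Let $\chi\in\{\varphi,\psi\}$, let $m$ be the length of the image of $d$ letters, and assume $m+t=\Oh(\mu)$. There is a word $W$ of length $N+d-1$ such that any data structure with overhead $t$ for the text $\chi(W)$, or for the dictionary of the images of its length-$d$ windows, has size $\Omega(N(d/k)^{k-j+1})$.
\end{lemma}
\begin{proof}
Call one of the $N$ windows \emph{isolated} if it has more than $k-j$ mismatches with each of the others. A window that is not isolated agrees with another one on some $\ell+j$ positions. For random $W$, by Fact~\ref{fact:overlap} and~\eqref{eq:cond}, this has probability at most $N\binom{d}{k-j}\sigma^{-\ell-j}\le1/2$. Fix a word $W$ with at least $N/2$ isolated windows.

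Draw a template $P$ of length $d$ by placing the $k$ wildcards uniformly at random and filling the other $\ell$ positions with independent uniform letters. The query is $\chi(P)$, and $A$ consists of the isolated windows that match $P$. Each window matches with probability $\sigma^{-\ell}$. By Lemma~\ref{lem:transform}, $\E\,\occ\le\mu$ and $\E|A|\ge\mu/2$, so $\E\tau=\Oh(\mu)$.

Two isolated windows differ in at least $k-j+1$ positions. For both to match, all these positions must be wildcards, which has probability at most $(k/d)^{k-j+1}$. In addition, the $\ell$ letters of $P$ must be those of the first window. We can thus apply Lemma~\ref{lem:stab} with $\beta=2$, $a=\mu/2$, and $\pi=(k/d)^{k-j+1}\sigma^{-\ell}$.
\end{proof}

\subsection{Wrapping up.}
\begin{claim}\label{cl:param}
Let $h\ge2$, $h^k\le t\le n^{1/30}$, $1\le j\le k$, and $\sqrt n\le N\le n$. Put $\ell=\lceil jL/30\rceil$ and $\sigma=\lfloor(N/t)^{1/\ell}\rfloor$. Then~\eqref{eq:cond} holds, and
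\[
\mu\ge t\ge30,\qquad\sigma\le t^{30/j},\qquad d\le\log n\le t,\qquad d/k\ge jL/(30k).
\]
\end{claim}
\begin{proof}
We have $30\le L\le h/\log h\le h$ and $jL/30\le\ell\le jL/15$. This gives the lower bound on $d/k$. It also gives $d/k\le1+h/15\le h/10$, so that $d\le kh=\log n\le h^k\le t$ and $\binom{d}{k-j}\le(ed/k)^k\le t$.

Since $n^{7/15}\le N/t\le n=t^L$, we have $t^{7/j}-1\le\sigma\le t^{30/j}$. As $t^{1/j}\ge h\ge30$, it follows that $\sigma\ge t^{6/j}\ge h$. By the definition of $\sigma$,
\[
t\le\mu\le t(1+1/\sigma)^\ell\le te^{k/15}\le t^2 .
\]
Hence $2\mu\binom d{k-j}\le2t^3\le t^6\le\sigma^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:space}]
If $L<30$, the bound is $\Oh(n)$ and holds because every element must be stored. Otherwise, apply Claim~\ref{cl:param} and Lemma~\ref{lem:core} with $\chi=\varphi$, $N=\lfloor n/4\rfloor$, and $j=\lceil k/\log L\rceil$. Here $m=3d\le3t$. We have $j/k\ge1/\min\{k,\log L\}$ and $L^{j-1}\le2^k$, and therefore
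\begin{equation}\label{eq:base}
\Big(\frac{jL}{30k}\Big)^{k-j+1}\ge\frac1{L^{j-1}}\Big(\frac{jL}{30k}\Big)^{k}\ge\Big(\frac{L}{60\min\{k,\log L\}}\Big)^k .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:binary}]
Take $\chi=\psi$ and $N=\lfloor n/(10t^{30/j}\log n)\rfloor\ge\sqrt n$. Then $m=d(\sigma+4)\le5t^{30/j}\log n$, so both the text and the dictionary have total length at most $n$. Moreover $m\le5t$, because $j\ge60$ and $\log n=kh\le h^{k/2}\le\sqrt t$. Claim~\ref{cl:param} and Lemma~\ref{lem:core} give~\eqref{eq:binary}.

If $k\ge\sqrt{\log n}$, choose $j=\lceil k/\log L\rceil\ge60$. Since $\log t\cdot\log L\le\log n\le k^2$, the factor $t^{30/j}\log n$ is $2^{\Oh(k)}$, and~\eqref{eq:base} completes the proof.
\end{proof}

Theorem~\ref{th:binary} is also informative for small $k$.

\begin{corollary}\label{cor:small}
For binary texts and binary dictionaries of total length $n$, the following hold.
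\begin{enumerate}
\item If $k=\omega(1)$ and $k=o(\log n)$, then overhead $h^{\Oh(k)}$ requires space $n\cdot h^{(1-o(1))k}$.
\item If $k\ge200$ is constant, then overhead $(\log n)^{k^2/200}$ requires space $\omega(n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first part we may assume $t=h^{Kk}$ for a constant $K\ge1$, so that $L=h/(K\log h)$. Take $j=\lceil k/\min\{\sqrt k,\log h\}\rceil=o(k)$. Then $jL/(30k)=h^{1-o(1)}$ and $t^{30/j}\log n=h^{o(k)}$. For the second part take $j=\lceil k/2\rceil$. Then~\eqref{eq:binary} is at least $n(\log n)^{0.5k-0.3k-1-o(1)}$.
\end{proof}

\subsection{Polynomial query time.}
\begin{theorem}\label{th:poly}
For every $\delta\in(0,\frac12]$ there are $C,c>0$ such that the following holds for $C\sqrt{\log n}\le k\le n^{\delta/4}$. Any data structure with overhead $t=n^{1-\delta}$ for binary texts of length $n$, or for binary dictionaries of total length $n$, uses space at least $2^{ck}n$.
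\end{theorem}
\begin{proof}
Put $\eps=2^{-1-6/\delta}$ and $K=20/\eps$.

\textbf{Case $k\le K\log n$.} Let $\eta=\delta/(16K+16)$. We use Lemma~\ref{lem:core} with $\chi=\psi$ and
\[
j=\lceil k/2\rceil,\qquad\ell=\lfloor\eta k\rfloor,\qquad\sigma=\lfloor n^{\delta/(2\ell)}\rfloor,\qquad N=\Big\lfloor\frac{n}{2d(\sigma+4)}\Big\rfloor .
\]
Since $n^{\delta/(2\ell)}\ge2^8$, we have $\sigma\ge n^{\delta/(4\ell)}$. Thus $\sigma^j\ge n^{\delta/(8\eta)}=n^{2K+2}\ge2\mu\,2^d$, which implies~\eqref{eq:cond}. Also $m=d(\sigma+4)=n^{o(1)}$, so $\mu\ge Nn^{-\delta/2}\ge m+t$. The space is therefore $\Omega(N(1+\eta/2)^{k/2})=\Omega(N2^{\eta k/4})$. For $C=4/\eta$ we have $\log\sigma\le(\log n)/(\eta k)\le\eta k/16$. As $n/N=\Oh(k\sigma)$, the space is at least $2^{\eta k/8}n$.

\textbf{Case $k>K\log n$.} Here we need tuples larger than pairs. Let
\[
w=\lfloor\tfrac\delta2\log n\rfloor,\qquad z=\lfloor k/w\rfloor,\qquad\beta=\lfloor\eps z\rfloor,\qquad d=wz+k+1,\qquad N=\lfloor n/(7d)\rfloor .
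\]
Then $\beta\ge2$ and $\beta w\ge\eps k/4$. Draw $N$ independent words of length $d$ over $\{1,2,3\}$. Each word begins with $w$ segments of length $2z$, and each segment has a $2$ in a uniformly random position and $1$ elsewhere. The word ends with $k-wz$ letters $1$ and one letter $3$.

Fix $\beta$ of the words and reveal the positions of their $\beta w$ letters $2$ one by one. Each repeats an earlier position with probability at most $\beta/(2z)\le\eps/2$. So at least half of them are repeats with probability at most $2^{\beta w}(\eps/2)^{\beta w/2}=(2\eps)^{\beta w/2}\le n^{-1.2\beta}$. Two given words are equal with probability $(2z)^{-w}\le n^{-2.4}$. By the union bound, we can fix distinct words such that any $\beta$ of them have letters $2$ in at least $\beta w/2$ distinct positions. The dictionary consists of their images under $\psi$, and the text is the concatenation of these images.

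The random template has wildcards in a uniformly random half of each segment, and $1$ in the other half. It ends with $k-wz$ wildcards and the letter $3$, which ensures that only whole words can match. Let $A$ be the whole output. By Lemma~\ref{lem:transform}, $\E|A|=N2^{-w}=\Omega(n^{1-3\delta/4})$, which exceeds $m+t+4\beta$. Any $u$ given positions in the segments are all wildcards with probability at most $2^{-u}$, so we may take $\pi=2^{-\beta w/2}$. Lemma~\ref{lem:stab} gives space at least $2^{\beta w/2-\Oh(\beta)}\ge2^{\eps k/12}\ge2^{\eps k/30}n$.
\end{proof}

We obtain Navarro's conjecture in the pointer machine model.

\begin{corollary}
There is $c>0$ such that for all $k\le n^{1/8}$, any index for binary texts with $k$ mismatches or $k$ differences and overhead $\min\{2^k,\sqrt n\}$ uses space $\Omega(2^{ck}n)$.
\end{corollary}
\begin{proof}
For $k\ge C\sqrt{\log n}$, use Theorem~\ref{th:poly} with $\delta=\frac12$. For $k<400$ the bound is trivial. In between, $h\to\infty$, and~\eqref{eq:binary} with $t=h^k$ and $j=\lceil k/2\rceil$ is $\Omega(nh^{k/3}/(kh^{61}))=\Omega(2^kn)$.
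\end{proof}

\section{A matching upper bound}\label{sec:upper}

\subsection{Theorem and proof outline.}
\begin{theorem}\label{th:upper}
There is a constant $C$ such that the following holds for $k\ge1$ and $(\log n)^{Ck}\le t\le\sqrt n$. For any text of length $N\le n$, or any dictionary of $N\le n$ strings, there is a data structure for $k$ mismatches with overhead $t$ and space
\[
N\Big(\frac{CL}{\min\{k,\log L\}}\Big)^k .
\]
\end{theorem}

An \emph{item} consists of a label and a string. The initial $N$ items are the dictionary strings, or the suffixes of the text padded to length $N$ with a new symbol. Let $\dist(x,Q)$ be the number of mismatches between $x$ and $Q$ in their first $\min\{|x|,m\}$ positions. It suffices to reach all items with $\dist(x,Q)\le k$, since at most $k$ of them run past the end of the text.

From the initial set we derive further sets by changing one symbol in each of some items. Every change is recorded by a \emph{token} attached to the item. A query forbids a few tokens so that each answer is produced only once. We start with a structure that reports the items without forbidden tokens. Note that the hypothesis implies $k\le\log n$.

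\subsection{Filtering.}
\begin{lemma}\label{lem:filter}
A list of $M\le n$ items with at most $k$ tokens each can be stored in space $\Oh(M)$ so that the following is possible. Given an interval of the list and a set $\Phi$ of at most $g=k(k+1)$ tokens, we can reach all items of the interval that have no token in $\Phi$ in time $(\log n)^{\Oh(k)}+\Oh(\mathit{output})$.
\end{lemma}
The proof combines the decomposition of a set family into spread pieces, used by Kupavskii and Zakharov~\cite{KZ}, with the layout of a priority search tree~\cite{McC}.

\begin{proof}
For a nonempty set $F$ of items and a set $K$ of tokens, let $F_K$ be the set of items of $F$ that have all tokens of $K$. Choose an inclusion-maximal $K$ with $|F_K|\ge(4g)^{-|K|}|F|$; then $|K|\le k$. By maximality, each token outside $K$ occurs in at most a $1/(4g)$ fraction of $F_K$. Remove $F_K$, call it a \emph{part} with \emph{kernel} $K$, and repeat. Each step removes at least a $(4g)^{-k}$ fraction of what is left, so there are at most $R=\lceil(4g)^k\ln n\rceil+1$ parts.

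Let $Z=\lceil8g^2\ln(kn)\rceil+2R$. A part with at most $Z$ items is kept whole. From a larger part we keep $Z$ items such that each token outside the kernel occurs in at most $Z/(2g)$ of them. Such a sample exists: by Hoeffding's inequality for sampling without replacement~\cite{Hoe}, a given token violates the condition with probability at most $e^{-Z/(8g^2)}<1/(kn)$. In both cases, if $\Phi$ misses the kernel, then at least half of the kept items avoid $\Phi$. If $\Phi$ meets the kernel, then no item of the part does.

The root \emph{cell} of our structure stores the kept items of each part as a linked list, with a binary tree over these lists. The remaining items are split into two halves in list order and stored recursively in two child cells. The space is $\Oh(M)$ and the depth is $\Oh(\log n)$.

A query visits the cells whose subtrees contain a wanted item. Only $\Oh(\log n)$ subtrees are cut by an endpoint of the interval, and we read their top cells entirely, at cost $\Oh(RZ)$ each. Every other visited subtree lies inside the interval. In its top cell we spend $\Oh(R)$ to reach the lists, and we read those whose kernel misses $\Phi$. The reading is paid for by the output. The term $\Oh(R)$ is affordable at the root and at children of cut cells. Any other visited cell has a parent inside the interval that passed down a wanted item. That item came from a sampled part whose kernel misses $\Phi$, so the parent reports at least $Z/2\ge R$ items, and these pay for both its children. The total is $\Oh(RZ\log n+\mathit{output})$.
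\end{proof}

\subsection{Definition of the derived sets.}
Let $\lambda=\frac12\min\{k,\log L\}$. For $0\le j<k$, let $\theta_j$ be the least number in $\{1,2,4,\dots\}$ such that
\[
\theta_j\ge\frac{\lambda}{8k}\,2^{-j\lambda/k}\log t .
\]
Each $\theta_j$ divides the previous ones, and $\theta_0\le\log n$. Using $1-2^{-y}\ge y/2$ for $y=\lambda/k\le1$, we get
\begin{equation}\label{eq:theta}
\theta_0+\dots+\theta_{k-1}\le k+\tfrac12\log t .
\end{equation}

Consider the uncompacted trie of a set $X$ of items. We identify a node with the string it spells, and items with equal strings share a leaf. Let $w(u)$ be the number of items below $u$. Each internal node has one \emph{heavy} child of maximum weight, and its other children and the edges to them are \emph{light}. This splits the trie into heavy paths, and we identify a heavy path $H$ with the string at its leaf. An item \emph{leaves $H$ at position $a$} if it follows a light edge out of the node of $H$ of depth $a-1$.

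At \emph{level} $j$, the \emph{rank} of a node $u$ is $\lfloor(\log w(u))/\theta_j\rfloor$. A light edge is \emph{flat} if its endpoints have the same rank, and \emph{steep} otherwise.

\begin{fact}\label{fact:flat}
At level $j$, at most $2^{\theta_j}(\log n+1)$ flat edges leave a heavy path.
\end{fact}
Indeed, those of rank $\rho$ lead to disjoint subtrees of weight at least $2^{\rho\theta_j}$, all inside a subtree of weight less than $2^{(\rho+1)\theta_j}$.

Suppose that $X$ was obtained from the initial set by $r$ derivations. For every level $j$ with $r+j<k$ that is at least the levels of these derivations, we derive two kinds of sets from $X$.
\begin{itemize}
\item For a heavy path $H$ and a rank $\rho$, the set $X_{H,\rho}$ has a copy of each item that leaves $H$ by a steep edge from a node of rank $\rho$. If the item leaves at position $a$, its symbol there is replaced by $H[a]$, and it receives the token $(r+1,a)$.
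\item For a node $u$ of depth $a-1$, the set $X_u$ has a copy of each item that follows a steep edge out of $u$. Its symbol $y$ at position $a$ is replaced by a fixed symbol $\diamond$, and it receives the token $(r+1,y)$.
\end{itemize}
Copies keep their labels and their earlier tokens. We sort each set lexicographically and store it by Lemma~\ref{lem:filter}, so the items below a trie node form an interval. A balanced binary tree leads from the root to these structures. The space is linear in the total number of copies.

\begin{claim}\label{cl:copies}
Each initial item has at most $(C\,L/\min\{k,\log L\})^k$ copies, for a suitable constant $C$.
\end{claim}
\begin{proof}
Ranks do not increase along a root-to-leaf path, so an item follows at most one steep edge from each rank. A copy made by $r\ge1$ derivations is thus determined by their kinds, their levels $j_1\le\dots\le j_r=j$, and the ranks $\rho_1,\dots,\rho_r$ of the nodes where the steep edges start. Here $r\le k-j$. For fixed $r$ and $j$, there are at most $4^k$ choices of kinds and levels.

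Put $z_i=(\rho_i+1)\theta_{j_i}$. The $i$-th set has fewer than $2^{z_i}$ items, and $z_i$ is a multiple of $\theta_{j_{i+1}}$. Hence $z_{i+1}\le z_i$. So the $z_i$ form a non-increasing sequence of positive multiples of $\theta_j$, with $z_1\le2\log n$. With $D=2\log n/\theta_j$, the number of such sequences is at most
\[
\frac{(D+k)^r}{r!}\le e^k\Big(1+\frac Dk\Big)^{k-j}.
\]
Let $Y=16L/\lambda$. Then $D/k\le Y2^{j\lambda/k}$, and $Y\ge\sqrt L\ge2^\lambda$. It follows that
\[
(1+D/k)^{k-j}\le(2Y)^{k-j}2^{j\lambda}\le(2Y)^k .
\]
Summing over $r$ and $j$ gives at most $(k+1)^2(8eY)^k$ copies.
\end{proof}

\subsection{Queries.}
A \emph{call} is a tuple $(X,v,Q,\kappa,j,\Phi)$. Here $X$ is a set obtained by $r$ derivations of level at most $j$. The node $v$ is the top of a heavy path $H$ in the trie of $X$ and is a prefix of $Q$. The \emph{budget} $\kappa$ satisfies $r+j+\kappa\le k$, and $\Phi$ is a set of tokens. The \emph{answer} of the call consists of the items $x$ below $v$ with $\dist(x,Q)\le\kappa$ and no token in $\Phi$. The first call is on the root of the initial trie, with $\kappa=k$, $j=0$, and $\Phi=\emptyset$.

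Let $\Delta=\dist(H,Q)$, and let $B$ be the set of the first $\kappa+1$ mismatches between $H$ and $Q$ (all of them if there are fewer). If an item within distance $\kappa$ leaves $H$ at a position $a\le m$, then $H$ and $Q$ have at most $\kappa$ mismatches before $a$. For such an item, therefore,
\begin{equation}\label{eq:B}
a\in B\iff H[a]\ne Q[a].
\end{equation}

We split the answer as follows. Flat and steep refer to level $j$, and calls with negative budget are omitted. In cases 1--4 the item leaves $H$ at position $a$ by an edge $(u,u')$, and $a\le m$ except for the items passed on by case 0.
\begin{enumerate}
\setcounter{enumi}{-1}
\item \emph{The item agrees with $H$ on the first $m$ positions.} Its distance is $\Delta$. If $\Delta>\kappa$, there is nothing to do. If $\Delta=\kappa$, we filter the subtree of the node of $H$ of depth $m$ using Lemma~\ref{lem:filter}. If $\Delta<\kappa$, we filter the leaf of $H$ and the subtree below each flat edge that leaves $H$ after position $m$. The remaining items leave $H$ by steep edges and are passed on to case 3.

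\item \emph{$u'[a]=Q[a]$.} Then $a\in B$. For each such edge, we overwrite the first $a$ symbols of $Q$ with $u'$ and make a call on $u'$ with budget $\kappa-\dist(u',Q)$, computed before overwriting.

\item \emph{$u'[a]\ne Q[a]$ and the edge is flat.} For each such edge we do the same as in case 1, but at level $j+1$. The budget decreases by at least one.

\item \emph{The edge is steep and $a\notin B$.} For each rank $\rho$, we make a call on the root of the trie of $X_{H,\rho}$ with budget $\kappa-1$, adding to $\Phi$ the tokens $(r+1,a')$ for $a'\in B$.

\item \emph{$u'[a]\ne Q[a]$, the edge is steep, and $a\in B$.} For each of the nodes $u$ given by $B$, we make a call on the root of the trie of $X_u$ with budget $\kappa-1$. We add the token $(r+1,Q[a])$ to $\Phi$ and then replace $Q[a]$ by $\diamond$.
\end{enumerate}

\begin{claim}
Identifying copies with their originals, the outputs of these filtering queries and the answers of these calls partition the answer of the call.
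\end{claim}
\begin{proof}
By~\eqref{eq:B}, each item of the answer falls in exactly one case. The filtering queries of case 0 and the calls of cases 1 and 2 clearly return exactly their items.

In case 3, the new tokens exclude precisely the items with $a\in B$. Consider another item $x$ and its copy $x'$. If $a\le m$ and $\dist(x,Q)\le\kappa$, then $H[a]=Q[a]$ by~\eqref{eq:B}, so $\dist(x',Q)\le\kappa-1$. The converse holds because only one symbol was changed. If $a>m$, then $\dist(x',Q)=\Delta$, so $x'$ is within the budget exactly when case 0 passes $x$ on.

In case 4, the new token excludes precisely the items that agree with $Q$ at position $a$. For all others, the two replacements decrease the distance by exactly one.
\end{proof}

All calls preserve $r+j+\kappa\le k$, so the sets they use exist. Each derivation adds at most $k+1$ tokens to $\Phi$, so $|\Phi|\le g$.

It remains to count the calls. A call makes at most one call with the same budget, namely in case 1 with $a=\min B$, and this at least halves $w(v)$. If $\kappa\ge1$, it also makes $\Oh(\log n)$ calls with a smaller budget at level $j$. By Fact~\ref{fact:flat}, the flat edges add $\Oh(2^{\theta_j}\log n)$ filtering queries and calls, and these calls have a smaller budget and level $j+1$. Along a branch of the recursion, the budget decreases at most $k$ times and each level is left at most once. By~\eqref{eq:theta}, the number of filtering queries is at most
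\[
(\log n)^{\Oh(k)}\,2^{\theta_0+\dots+\theta_{k-1}}\le(\log n)^{\Oh(k)}\sqrt t .
\]
Each costs $(\log n)^{\Oh(k)}$, including the walk from the root, plus a constant per reported item. For $C$ large enough the total is $\Oh(t+\occ)$. Together with Claim~\ref{cl:copies}, this proves Theorem~\ref{th:upper}.

\begin{remark}
Take a binary dictionary of total length $n$ with strings of length $m$. We can either apply Theorem~\ref{th:upper} to its $n/m$ strings, or store it in linear space and look up all neighbours of the query in time $\Oh((m+1)^k\log n)$. For constant $k$, switching at $m=\log^kn$ gives linear space with overhead $(\log n)^{k^2+\Oh(k)}$. So the quadratic exponent in Corollary~\ref{cor:small} is of the right order for dictionaries with mismatches. For $k=o(\sqrt{\log n})$, switching at $m=2^{\Theta(k)}$ gives linear space with overhead $\sqrt n$. So the threshold $\sqrt{\log n}$ in Theorem~\ref{th:poly} cannot be lowered for dictionaries.
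\end{remark}

\section{Query time for a constant number of errors}\label{sec:time}
\begin{theorem}\label{th:time}
For every constant $k\ge1$ there are $C,\eps>0$ such that the following hold for texts of length $n$ over an alphabet of size at most $n$.
\begin{enumerate}
\item If $\log n\le s\le n^\eps$, any index for $k$ mismatches or $k$ differences with space $\Oh(ns)$ has overhead $\Omega(\log n\,(\log_sn)^{k-1})$.
\item If $(\log n)^C\le s\le n^\eps$, there is an index for $k$ mismatches with space $\Oh(ns)$ and overhead $\Oh(\log n\,(\log_sn)^{k-1})$.
\end{enumerate}
\end{theorem}

\subsection{Lower bound.}
We show that the answers to a typical query must lie far apart in the graph. This approach follows the query lower bounds of Afshani, Arge, and Larsen~\cite{AAL} for range searching. Let $K=4k+4$, $\eps=1/(64K)$, and
\[
\ell=\Big\lfloor\frac{\log n}{K\log s}\Big\rfloor\ge64,\qquad d=k+\ell,\qquad N=\lfloor n/2\rfloor,\qquad\sigma=\lceil(2N)^{1/\ell}\rceil .
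\]
Then $d\le s$ and $\sigma\ge s^K/2$. The quantity $\mu=N\sigma^{-\ell}$ satisfies $\frac12\ge\mu\ge\frac12(1-1/\sigma)^\ell\ge\frac14$.

Take a uniformly random text of length $N+d-1$ over $[\sigma]$ and an independent uniform pattern $Q\in[\sigma]^d$. For a set $I$ of $k$ positions, let $U_I$ count the windows whose set of mismatches with $Q$ is exactly $I$. We have $\E U_I=\mu(1-1/\sigma)^k$, and $\E\binom{U_I}2\le\mu^2/2$ by Fact~\ref{fact:overlap}. Hence
\[
\Pr[U_I\ge1]\ge\E U_I-\E\binom{U_I}{2}\ge\frac\mu2\ge\frac18 .
\]
Let $A$ contain one such window for each $I$ with $U_I\ge1$. Fix a text for which $\E|A|\ge\binom dk/8$, the expectation being over $Q$.

For either distance, $\E\,\occ=\Oh(d^k)$. Indeed, at a given text position there are $\Oh(d^k)$ ways to place at most $k$ edit operations. Each of them prescribes at least $\ell$ letters of $Q$, and $n\sigma^{-\ell}=\Oh(1)$.

If two given windows both lie in $A$, they have different mismatch sets $I\ne I'$. They then determine $Q$ outside $I\cap I'$, which has at most $k-1$ elements. So Lemma~\ref{lem:stab} applies with $\beta=2$ and $\pi=d^{2k}\sigma^{-\ell-1}\le d^{2k}/(N\sigma)$. Choose $b=\lfloor\frac16\log\sigma\rfloor$. The left-hand side of~\eqref{eq:stab} is $\Oh(s^{2k+1}/\sqrt\sigma)=o(1)$, and therefore $\E\tau\ge b\binom dk/64$.

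On the other hand, $\E\tau=\Oh(t+d^k)$. Since $b\to\infty$, we get $t=\Omega(bd^k)$. This is the claimed bound, as $bd=\Theta(\log n)$ and $d=\Theta(\log_sn)$.

\subsection{Upper bound.}
Let $m_0=(\log n)^{\Oh(k)}$ be the smallest overhead allowed in Theorem~\ref{th:upper}. That theorem handles all patterns of length $m\ge m_0$ in time $\Oh(m+\occ)$ and space $\Oh(n\log^kn)$. For each $m<m_0$ we build a separate structure on the windows of length $m$. It uses a tree of large degree, as in~\cite{Tsur}.

\begin{claim}
Let $\alpha\ge2$ be an integer with $\alpha\le n$, let $\kappa\ge1$ be constant, and let $m\le n$. A set $X$ of at most $n$ items of length $m$ can be stored in space $\Oh(|X|\,m\,(\alpha m\log n)^{\kappa-1})$ so that the items within $\kappa$ mismatches from $Q$ are reported in time $\Oh(\log n\,(\log_\alpha n)^{\kappa-1}+\occ)$.
\end{claim}
\begin{proof}
Let $\kappa=1$. Map $Q$ to the point in the plane given by its lexicographic rank and that of its reversal. For an item $x$ and a position $i$, the strings that differ from $x$ only at $i$ are those mapped into two axis-parallel rectangles, one for $Q[i]<x[i]$ and one for $Q[i]>x[i]$. One more rectangle covers $Q=x$. Chazelle~\cite{Cha86} showed that $M$ such rectangles can be stored on a pointer machine in space $\Oh(M)$ so that those containing a query point are reported in time $\Oh(\log M+\occ)$. This proves the base case.

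For $\kappa>1$, build a balanced $\alpha$-ary tree over the distinct strings of $X$ in lexicographic order. Follow the path to the largest string not exceeding $Q$, or to the first leaf if there is none. The items at this leaf are reported directly if they qualify. At each of the $\Oh(\log_\alpha n)$ nodes on the path, the children to the left of the path hold a set $Y$ of strings smaller than $Q$. The children to the right are treated symmetrically.

Let $p$ be the largest string of $Y$ and let $i=\lcp(p,Q)<m$, where $\lcp$ is the length of the longest common prefix. For $x\in Y$ we have $\lcp(x,Q)=\min\{\lcp(x,p),i\}$. If $\lcp(x,p)<i$, we correct the first mismatch of $x$ with $p$. Otherwise we overwrite position $i+1$ with $\diamond$, in both $x$ and $Q$. Either way, the distance drops by exactly one. The two resulting sets depend only on $Y$ and $i$, so we store them in advance, recursively for $\kappa-1$. An item belongs to $\Oh(\alpha m\log n)$ such sets. A query makes $\Oh(\log_\alpha n)$ recursive calls on disjoint sets of items, and each is reached from the root in $\Oh(\log n)$ steps.
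\end{proof}

With $\kappa=k$ and $\alpha=\lceil s^{1/(2k)}\rceil$, the total space over all $m<m_0$ is $n\sqrt s\,(\log n)^{\Oh(k^2)}$. This is $\Oh(ns)$ when $C$ is large enough, and Theorem~\ref{th:time} follows.

\end{document}
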